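\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\isoto}{\overset{\sim}{\rightarrow}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On walls and residues of toric face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Ambro's classification of toric weakly log canonical pairs, of the underlying $S_2$ criterion, and of the existence of residues to lc centers of any codimension. The first two are read off from the coordinate ring near a codimension one orbit. The third follows by descent at the generic point of the center.
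\end{abstract}


\section*{Introduction}

Our aim is to simplify the theory of toric weakly log canonical pairs developed by Ambro~\cite{Am2}. Weakly log canonical singularities extend semi-log canonical ones by allowing any number of branches to meet along a divisor. Their toric models are spectra $X=\Spec k[\cM]$ of toric face rings, which may be reducible and non-normal. The principal results of~\cite{Am2} are the classification of these models (Proposition 4.10 there), the criterion for Serre's property $S_2$ on which it rests (Theorem 2.10), and the construction of residues to lc centers of higher codimension (Theorem 5.8). We prove all three, in any characteristic, as Theorems~\ref{class}, \ref{S2} and~\ref{res}.

The method is visible for the divisor $(xyz=0)\subset\bA^3$. The residues of $\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dz}{z}$ along the six flags consisting of a coordinate plane, an axis in it and the origin are $\pm1$, so their squares agree. To make this value independent of coordinates, Ambro passes through the union of the planes and then the union of the axes. In general he must show that the union of the proper lc centers is again a pair of the same type. This uses the theorems of Hochster and Danilov on Cohen--Macaulayness, a Mayer--Vietoris sequence, and a glueing of residues in codimension two. We observe that the set of flags is already independent of coordinates. The residues computed in two \'etale toric charts therefore agree, and they descend. The unions of lc centers never appear, and we do not reprove the statements of~\cite{Am2} about them.

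For the other two results we use a single formula, for the ring of functions near a codimension one orbit (Lemma~\ref{wall}). Reading it one degree at a time gives the $S_2$ criterion. Applying it to a homogeneous generator of the log pluricanonical sheaf gives the classification. This replaces the construction of local generators by weak approximation, the preliminary treatment of irreducible varieties, the computation of conductors, and the normality of the core.

The statements, the notion of orientability, the use of a semi-invariant generator, and the computation of residues along a toric flag come from~\cite{Am2}. The $S_2$ criterion goes back to~\cite{GSW,BLR} for semigroup rings and to Terai~\cite{Te} for Stanley--Reisner rings, and the necessity of connectedness is a case of Hartshorne's theorem~\cite{Ha}. Iterated residues, and the role of their signs, are familiar from Deligne~\cite{De} for normal crossings and from Koll\'ar~\cite[Definition 13]{Ko1} for dlt pairs. Closest to our use of flags is Soprounov~\cite[Proposition 4.6]{So}, who identifies the residue at a point of a toroidal variety, up to sign, with Parshin's residue along any complete flag of strata.

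Section 1 contains the definitions and the local formula. Section 2 proves the $S_2$ criterion, and Section 3 the classification. Section 4 constructs the residues. It ends by showing that in characteristic zero the components of the local models need not be normal, as asked in~\cite[Question 5.12]{Am2}.


\section{Preliminary on toric face rings, log pairs}

Varieties are reduced, possibly reducible, and defined over an algebraically closed field $k$.

\subsection{Walls}

A {\em monoidal complex} $\cM=(M,\Delta,(S_\sigma)_{\sigma\in\Delta})$ consists of a lattice $M$, a finite fan $\Delta$ of rational polyhedral cones in $M_\R$ (not necessarily pointed), and finitely generated monoids $S_\sigma\subseteq M$ such that $S_\sigma$ generates the cone $\sigma$ and $S_\tau=S_\sigma\cap\tau$ for $\tau\prec\sigma$. The {\em toric face ring} $A=k[\cM]$ has a basis $\chi^m$, indexed by $m\in|\cM|=\cup_\sigma S_\sigma$. The product $\chi^m\chi^{m'}$ is $\chi^{m+m'}$ if some cone contains $m$ and $m'$, and zero otherwise~\cite{IR,Am1}.

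Set $X=\Spec A$ and $\Lambda_\sigma=S_\sigma-S_\sigma$. The torus $T=\Spec k[M]$ acts on $X$, with orbits $O_\sigma=\Spec k[\Lambda_\sigma]$ and orbit closures $X_\sigma=\Spec k[S_\sigma]$. The normalization of $X_\sigma$ is $\bar X_\sigma=\Spec k[\Lambda_\sigma\cap\sigma]$. There is one closed orbit, and it lies in every $X_\sigma$. Hence an invariant open set which meets it equals $X$.

The letter $F$ denotes a {\em facet}, that is a maximal cone. The $X_F$ are the irreducible components of $X$. We view $A$ as an $M$-graded subring of $P=\prod_Fk[\Lambda_F]$. The $F$-component of $\chi^m\in A$ is $\chi^m$ if $m\in F$, and zero otherwise.

Let $\tau$ be a codimension one face of $\sigma\in\Delta$. The {\em height} $h_{\tau\sigma}\colon\Lambda_\sigma\to\Z$ is the surjective linear form which is zero on $\tau$ and non-negative on $\sigma$. The {\em incidence number} is $d_{\tau\sigma}=[\ker h_{\tau\sigma}:\Lambda_\tau]$. The prime divisor of $\bar X_\sigma$ defined by $\tau$ is denoted $E_{\tau\sigma}$. It maps onto $X_\tau$ with degree $d_{\tau\sigma}$.

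A {\em wall} is a cone $\tau\in\Delta$ which has codimension one in every facet containing it. The codimension one points of $X$ outside $\cup_FO_F$ are the generic points of the $X_\tau$, for $\tau$ a wall. Inverting the $\chi^s$ with $s\in S_\tau$, we obtain the open set
$$
U_\tau=O_\tau\cup\bigcup_{F\supset\tau}O_F=\Spec A_\tau,\qquad A_\tau\subseteq\prod_{F\supset\tau}k[\Lambda_F].
$$
Let $A'$ be the ring of those $(f_F)_F\in P$ such that $(f_F)_{F\supset\tau}\in A_\tau$ for every wall $\tau$.

\begin{lem}\label{wall}
Let $\tau$ be a wall.
\begin{itemize}
\item[a)] We have $A_\tau=k[\Lambda_\tau]\oplus\bigoplus_{F\supset\tau}I_F$. Here $k[\Lambda_\tau]$ is embedded diagonally, and $I_F$ is spanned by the monomials $\chi^m$ of the factor $k[\Lambda_F]$ with $m\in S_F-S_\tau$ and $h_{\tau F}(m)>0$.
\item[b)] If $X$ is weakly normal, $I_F$ contains every monomial of $k[\Lambda_F]$ of positive height.
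\item[c)] $X$ is $S_2$ if and only if $A=A'$.
\end{itemize}
\end{lem}

\begin{proof}
a) The ring $A_\tau$ is spanned by the fractions $\chi^a/\chi^s$, where $s\in S_\tau$ and $a\in S_F$ for some $F\supset\tau$. If $a\in\tau$, the fraction is diagonal. Otherwise it has positive height and lies in the factor $F$, since two distinct facets through $\tau$ meet only in $\tau$.

b) Adjoining all monomials of positive height gives a finite birational extension of $A_\tau$. Each of them has a power in some $I_F$, so the reduced preimage of $O_\tau$ is again $\Spec k[\Lambda_\tau]$. Nothing changes over the $O_F$. The extension is thus a finite birational universal homeomorphism, and weak normality of $U_\tau$ means that any such is an isomorphism.

c) A reduced affine variety is $S_2$ if and only if every rational function which is regular in codimension one is regular. We check that these functions form the ring $A'$. Elements of $A'$ are clearly regular in codimension one. Conversely, such functions are regular on the tori $O_F$, so they form a $T$-stable, hence graded, subspace of $P$. A homogeneous one is regular on an invariant open set containing the generic point of each $O_\tau$, and therefore on each $U_\tau$.
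\end{proof}

Suppose $X$ is weakly normal. The components of the normalization of $U_\tau$ are the spectra of the rings $k[\Lambda_F\cap\{h_{\tau F}\ge0\}]$. Since $k[\ker h_{\tau F}]\cap k(X_\tau)=k[\Lambda_\tau]$, parts a) and b) say:
\begin{equation}\label{glue}
\begin{gathered}
\text{a regular function on the normalization of $U_\tau$ lies in $A_\tau$ if and only if}\\
\text{its restrictions to the $E_{\tau F}$ come from one rational function on $X_\tau$.}
\end{gathered}
\end{equation}
Set $\mu_\tau=\sum_{F\supset\tau}d_{\tau F}$. If $\mu_\tau=1$, then $U_\tau$ is the product of $\bA^1$ and a torus, and we call $\tau$ {\em smooth}. If $\mu_\tau>1$, then $X$ is not normal along $X_\tau$, and we call $\tau$ {\em singular}.

\subsection{Weakly normal log pairs}

We recall the definitions of~\cite[Section 3]{Am2}. An {\em $r$-form} on a variety is a rational section of the $r$-th tensor power of the sheaf of top differentials. Let $t$ be a local parameter along a prime divisor $E$ of a normal variety, and let $dt\wedge\alpha$ generate the top differentials there, with $\alpha$ regular. For $f$ regular along $E$, the Poincar\'e residue is
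$$
\Res_E\big(f\cdot(\tfrac{dt}{t}\wedge\alpha)^{\otimes r}\big)=f|_E\cdot(\alpha|_E)^{\otimes r}.
$$

Let $X$ be weakly normal, $S_2$ and equidimensional, with normalization $\pi\colon\bar X\to X$. The conductors $C\subset X$ and $\bar C\subset\bar X$ are the union of the prime divisors along which $X$ is singular, and its reduced preimage. Let $B$ be a $\Q$-Weil divisor with no component in $C$, and $\bar B$ its transform on $\bar X$. Let $r\ge1$ be such that $rB$ is integral. The sections of $\omega^{[r]}_{(X,B)}$ over an open set $U$ are the $r$-forms $\omega$ such that:
\begin{itemize}
\item[(P)] $(\pi^*\omega)+r(\bar C+\bar B)\ge0$ on $\pi^{-1}(U)$.
\item[(R)] For each component $D$ of $C$ which meets $U$, there is an $r$-form $\eta$ on $D$ with $\Res_E\pi^*\omega=\pi^*\eta$ for all components $E$ of $\bar C$ over $D$.
\end{itemize}
Negative $r$ may be allowed when the maps $E\to D$ are separable. The sheaf $\omega^{[r]}_{(X,B)}$ is the kernel of the map which sends a form satisfying (P) to its residues, taken modulo the forms $\pi^*\eta$. So it is coherent, and it commutes with \'etale base change.

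One calls $(X,B)$ a {\em weakly normal log pair} if $\omega^{[r]}_{(X,B)}$ is invertible for some such $r\ge 1$, or just a {\em log pair} if $X$ is moreover normal. It is {\em weakly log canonical (wlc)} if $(\bar X,\bar C+\bar B)$ is log canonical. Its {\em lc centers} are then the components of $X$ and the images of the divisors over $\bar X$ of log discrepancy zero. Log discrepancies are invariant under \'etale base change~\cite[2.14]{Ko2}. Thus if $U\to X$ is \'etale, the lc centers of the induced pair $(U,B_U)$ are the irreducible components of the preimages of the lc centers of $(X,B)$.

\subsection{Forms on normal toric varieties}

For each cone $\sigma$ choose a basis $(m_i)$ of $\Lambda_\sigma$, and set $\omega_\sigma=\wedge_i\,d\chi^{m_i}/\chi^{m_i}$. Another basis changes at most the sign. Let $\tau\prec\sigma$ have codimension one, and let $u\in\Lambda_\sigma$ have height one. Then $\chi^u$ is a local parameter along $E_{\tau\sigma}$, so $\omega_\sigma$ has a simple pole there. The vector $u$ followed by the basis of $\Lambda_\tau$ has determinant $\delta_{\tau\sigma}=\pm d_{\tau\sigma}$ in $\Lambda_\sigma$. Therefore, for $m\in\Lambda_\sigma$,
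\begin{equation}\label{forms}
(\chi^m\omega_\sigma^{\otimes r})=\sum_\tau(h_{\tau\sigma}(m)-r)E_{\tau\sigma},\qquad
\omega_\tau|_{E_{\tau\sigma}}=\delta_{\tau\sigma}\Res_{E_{\tau\sigma}}\omega_\sigma,
\end{equation}
where the restriction denotes pullback by $E_{\tau\sigma}\to X_\tau$.

For $\psi\in(\Lambda_\sigma)_\Q$ set $B_\sigma(\psi)=\sum_\tau(1-h_{\tau\sigma}(\psi))E_{\tau\sigma}$. The toric log pairs on $\bar X_\sigma$ are the $(\bar X_\sigma,B_\sigma(\psi))$, and $\psi$ is called a {\em log discrepancy function}. On a toric log resolution, the divisor given by a primitive vector $e\in\sigma^\vee$ has log discrepancy $\langle e,\psi\rangle$. So the pair is log canonical if and only if $\psi\in\sigma$, and then its lc centers are the orbit closures of the faces containing $\psi$ (see~\cite[Section 11.4]{CLS}).


\section{The $S_2$ criterion}

The fan $\Delta$ is {\em $1$-connected} if any two facets $F,F'$ are joined by a sequence of facets containing $F\cap F'$, in which consecutive terms meet in a codimension one face of both. In that case all facets have the same dimension, and every codimension one face of a facet is a wall. Set
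$$
S'_F=\Lambda_F\cap\bigcap_\tau(S_F-S_\tau)\subseteq F,
$$
where $\tau$ runs over the codimension one faces of $F$. By Lemma~\ref{wall} and its proof, applied to $X_F$, this is the monoid of the $S_2$-closure of $X_F$.

\begin{thm}\label{S2}
$X=\Spec k[\cM]$ is $S_2$ if and only if $\Delta$ is $1$-connected and, for every $\sigma\in\Delta$,
$$
S_\sigma=\{m\in\sigma;\ m\in S'_F\text{ for all facets }F\ni m\}.
$$
\end{thm}

\begin{proof}
By Lemma~\ref{wall}.a), a homogeneous element $f=(c_F\chi^m)_F$ of $P$ lies in $A'$ if and only if, for every wall $\tau$:
\begin{itemize}
\item[i)] if $m\in\Lambda_\tau$, the $c_F$ with $F\supset\tau$ are all equal;
\item[ii)] if $F\supset\tau$ and $c_F\ne0$, then $m\in S_F-S_\tau$.
\end{itemize}

Suppose $A=A'$, and let $F,F'$ be facets. Choose $m\in S_{F\cap F'}$ in the relative interior of $F\cap F'$. A facet contains $m$ if and only if it contains $F\cap F'$. Set $c_G=1$ for the facets $G$ which can be reached from $F$ by crossing walls containing $m$, and $c_G=0$ for the others. Then i) and ii) hold, so $f\in A$. This forces $f=\chi^m$, and so $c_{F'}=1$. Thus $\Delta$ is $1$-connected.

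Suppose now that $\Delta$ is $1$-connected. Let $f\in A'$ be as above, with $c_F\ne0$ for some $F$. By ii), $m\in S'_F\subseteq F$. If a wall $\tau\subset F$ contains $m$, then $m$ is an element of height zero in $S_F-S_\tau$, so $m\in\Lambda_\tau$ and i) applies. By $1$-connectedness, $c_G=c_F$ for every facet $G\ni m$. Hence $m\in S'_G$ for all $G\ni m$, and $c_G=0$ for the other facets. Conversely, if $m\in S'_G$ for all $G\ni m$, the family equal to $\chi^m$ on these facets and to zero on the others satisfies i) and ii).

So $A'$ has one basis element for each point $m$ of the support of $\Delta$ which lies in $S'_G$ for all $G\ni m$. The equality $A=A'$ says that these points form $|\cM|$. Since $|\cM|\cap\sigma=S_\sigma$, this is the stated condition.
\end{proof}


\section{Classification of toric pairs}

Let $X=\Spec k[\cM]$ be weakly normal and $S_2$. It is equidimensional by Theorem~\ref{S2}. Let $B=\sum b_\tau X_\tau$ be a $\Q$-Weil divisor supported on smooth walls, and set $b_\tau=1$ for the singular walls. Then $\bar X=\sqcup_F\bar X_F$ and $\bar C+\bar B=\sum_{\tau\subset F}b_\tau E_{\tau F}$.

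\begin{defn}
An {\em $r$-orientation} of $X$ is a family of constants $c_F,c_\tau\in k^\times$, indexed by the facets and the walls, such that $c_F=\delta_{\tau F}^r\,c_\tau$ whenever $\tau\subset F$. If one exists for some $r\ge1$, then $X$ is {\em $\Q$-orientable}.
\end{defn}

By~\eqref{forms}, this is the notion of~\cite{Am2}. The equations can be solved along a spanning tree of the incidence graph of facets and walls. So an $r$-orientation exists if and only if the $\delta_{\tau F}$ are non-zero in $k$ and the alternating product of the $\delta_{\tau F}^r$ around each cycle of this graph is $1$.

\begin{prop}\label{gen}
Let $r\ge1$ with $rB$ integral. Then $\omega^{[r]}_{(X,B)}$ is invertible if and only if there exist an $r$-orientation $(c_F,c_\tau)$ and $m\in\cap_F\Lambda_F$ such that
\begin{equation}\label{degree}
h_{\tau F}(m)=r(1-b_\tau)\ \text{ for all }\tau\subset F,\qquad m\in\Lambda_\tau\ \text{ for all singular }\tau.
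\end{equation}
For any such data, $\theta=(c_F\chi^m\omega_F^{\otimes r})_F$ is a global generator.
\end{prop}

\begin{proof}
Suppose the data are given. By~\eqref{forms} we have $(\theta)+r(\bar C+\bar B)=0$. For a singular wall $\tau$, the residue of $\theta$ along each $E_{\tau F}$ is non-zero, and is the pullback of $c_\tau\chi^m\omega_\tau^{\otimes r}$. Thus $f\theta$ is a global section if and only if $f$ is regular on $\bar X$ and, for each singular $\tau$, its restrictions to the $E_{\tau F}$ come from one rational function on $X_\tau$. By~\eqref{glue}, this means $f\in A'$. Since $A'=A$, the form $\theta$ is a free generator.

Conversely, suppose the sheaf is invertible. Its global sections form a $T$-stable, hence graded, submodule of $\prod_Fk[\Lambda_F]\,\omega_F^{\otimes r}$. Some homogeneous section $\theta=(c_F\chi^m\omega_F^{\otimes r})_F$ therefore generates the sheaf at a point of the closed orbit. The open set where $\theta$ generates is invariant, so it is $X$. In particular all $c_F$ are non-zero, and $m\in\cap_F\Lambda_F$.

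Let $\tau\subset F$ be a smooth wall. Along $X_\tau$ the sheaf is defined by (P) alone, so $h_{\tau F}(m)=r(1-b_\tau)$. Here $F$ is unique and $\delta_{\tau F}=\pm1$, and we set $c_\tau=\delta_{\tau F}^{-r}c_F$.

Let $\tau\subset F$ be a singular wall. Then $h_{\tau F}(m)\ge0$ by (P). Suppose the inequality is strict. For $u\in\ker h_{\tau F}$, let $f$ be $\chi^u$ on $O_F$ and zero on the other open orbits. On $U_\tau$ the form $f\theta$ satisfies (P), and all its residues vanish. It is therefore a section, and so $f\in A_\tau$. By Lemma~\ref{wall}.a), $F$ is the only facet through $\tau$, and $u\in\Lambda_\tau$. As $u$ was arbitrary, $\mu_\tau=1$, a contradiction.

Hence $h_{\tau F}(m)=0$ for all $F\supset\tau$. Write $\eta=g\,\omega_\tau^{\otimes r}$ in condition (R) for $\theta$, with $g\in k(X_\tau)$. By~\eqref{forms}, the condition becomes
$$
c_F\chi^m=\delta_{\tau F}^r\,g\quad\text{in }k(E_{\tau F}),\text{ for all }F\supset\tau.
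$$
It follows that $\delta_{\tau F}\ne0$ in $k$ and $\chi^m\in k(X_\tau)$, that is $m\in\Lambda_\tau$. Then $g=c_\tau\chi^m$ for a constant $c_\tau\in k^\times$, and $c_F=\delta_{\tau F}^rc_\tau$.
\end{proof}

Let $\sigma(\Delta)$ be the intersection of all facets and all singular walls.

\begin{thm}\label{class}
$(X,B)$ is a weakly normal log pair if and only if $X$ is $\Q$-orientable and the components of $(\bar X,\bar C+\bar B)$ are toric log pairs with a common log discrepancy function $\psi$. In this case $B$ is effective if and only if $\bar C+\bar B$ is, and the following are equivalent:
\begin{itemize}
\item[a)] $(X,B)$ is wlc, that is $(\bar X,\bar C+\bar B)$ is log canonical.
\item[b)] The coefficients of $B$ are at most $1$.
\item[c)] $\psi\in\sigma(\Delta)$.
\end{itemize}
When they hold, the lc centers of $(X,B)$ are the $X_\sigma$ with $\psi\in\sigma\in\Delta$.
\end{thm}

\begin{proof}
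The condition on $\psi$ is that $\psi\in\cap_F(\Lambda_F)_\Q$ and $h_{\tau F}(\psi)=1-b_\tau$ for all $\tau\subset F$. If $\omega^{[r]}_{(X,B)}$ is invertible, Proposition~\ref{gen} gives an $r$-orientation and $\psi=m/r$. Conversely, $\psi$ is a rational point in the span of each singular wall. So for $r$ sufficiently divisible, $m=r\psi$ lies in $\cap_F\Lambda_F$ and satisfies~\eqref{degree}. Powers of an orientation are orientations, so Proposition~\ref{gen} applies.

The claim on effectivity is clear. Each of a) and b) says that $\psi$ lies in every facet. Since $\psi$ has height zero over the singular walls, this is c). The lc centers are the images of those of the normal toric pairs $(\bar X_F,B_F(\psi))$.
\end{proof}

\begin{cor}
\begin{itemize}
\item[a)] If $X$ is irreducible, $(X,B)$ is a weakly normal log pair if and only if $(\bar X,\bar C+\bar B)$ is a log pair.
\item[b)] Let $\Char k=0$ and $B\ge0$. Then $(X,B)$ is semi-log canonical if and only if $\mu_\tau\le2$ for every wall, and the components of $(\bar X,\bar C+\bar B)$ are log canonical toric pairs with a common log discrepancy function.
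\end{itemize}
\end{cor}

\begin{proof}
a) Suppose $p=\Char k$ divides some $d_{\tau F}$. In Lemma~\ref{wall}.a), enlarge $\Lambda_\tau$ by index $p$ inside $\ker h_{\tau F}$. This gives a non-trivial finite birational universal homeomorphism onto $U_\tau$, against weak normality. So $c_F=1$, $c_\tau=\delta_{\tau F}^{-1}$ is a $1$-orientation.

b) By Lemma~\ref{wall}, an \'etale cover of $O_\tau$ turns $U_\tau$ into the product of a smooth variety and the union of the coordinate axes in $\bA^{\mu_\tau}$. So $X$ is at worst nodal in codimension one if and only if all $\mu_\tau\le2$. In that case $d_{\tau F}$ depends only on $\tau$, and $c_F=1$, $c_\tau=d_{\tau F}^{-2}$ is a $2$-orientation. Moreover, for $r$ even, the sections of the usual sheaf $\omega_X^{[r]}(rB)$ are the forms satisfying (P) whose residues are invariant under the glueing involution~\cite[Proposition 5.8]{Ko2}. This is condition (R), so Theorem~\ref{class} applies.
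\end{proof}

\begin{rem}
It is stated in~\cite[Section 4.2]{Am2} that weak normality makes all $d_{\tau F}$ invertible in $k$. This can fail for reducible $X$ in characteristic $p$. The toric face ring
$$
\{(f,g)\in k[x^{\pm1},y]\times k[x^{\pm p},z];\ f(x,0)=g(x,0)\}
$$
is $S_2$ and has an incidence number equal to $p$. It is weakly normal, because the glueing condition holds for $(f,g)$ as soon as it holds for $(f^p,g^p)$. The proof of Theorem~\ref{class} covers such varieties: they are not $\Q$-orientable, and carry no toric weakly normal log pair.
\end{rem}


\section{Residues along flags}

\begin{defn}
A {\em chart} of a wlc pair $(X,B)$ consists of \'etale maps $X\leftarrow U\to X'$, where $(X',B')$ is a toric wlc pair, $B$ and $B'$ have the same pullback $B_U$, and the image of $U$ meets the closed orbit of $X'$. The pair $(X,B)$ is {\em n-wlc} if it is covered by charts in which $X'$ has normal irreducible components. It is a {\em normal crossings pair} if each $X'$ can be taken to be a union of coordinate hyperplanes in an affine space.
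\end{defn}

In~\cite[Section 5.1]{Am2} the n-wlc condition is introduced using complete local rings, and put in this \'etale form by Artin approximation~\cite{Ar}.

\subsection{The local computation}

Let $(X',B')$ be a toric wlc pair with normal components. Then $S_\sigma=\Lambda_F\cap\sigma$ for $\sigma\prec F$. So every $X'_\sigma$ is normal, and every $\delta_{\tau\sigma}$ is $\pm1$. In particular, Proposition~\ref{gen} and its proof also apply to negative $r$.

Let $r\ne0$ be even, with $rB'$ integral and $\omega^{[r]}_{(X',B')}$ invertible. The constants $c_F=c_\tau=1$ form an $r$-orientation, so the sheaf has a generator
$$
\theta=(\chi^{r\psi}\omega_F^{\otimes r})_F.
$$

Let $U\to X'$ be \'etale. The lc centers of $(U,B_U)$ are the connected components of the preimages of the $X'_\sigma$ with $\psi\in\sigma$, and they are normal. A {\em flag ending at} an lc center $V$ is a chain of lc centers
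$$
V_0\supset V_1\supset\cdots\supset V_c=V,
$$
where $V_0$ is an irreducible component of $U$ and each $V_j$ is a divisor in $V_{j-1}$. The {\em residue along the flag} is obtained by restricting a form to $V_0$, and then taking Poincar\'e residues along $V_1,\ldots,V_c$ in turn.

\begin{lem}\label{flag}
Let $V$ be an lc center of $(U,B_U)$, \'etale over $X'_\sigma$. There is a flag ending at $V$. If $f$ is regular at the generic point of $V$, the residue of $f\theta$ along any such flag is defined, and equals
$$
f|_V\cdot\chi^{r\psi}\omega_\sigma^{\otimes r}.
$$
\end{lem}

\begin{proof}
A flag lies over a chain of cones $F=\sigma_0\succ\cdots\succ\sigma_c=\sigma$ with steps of codimension one. Conversely, any such chain gives a flag: take for $V_j$ the component over $X'_{\sigma_j}$ which contains $V$. Each $\sigma_j$ contains $r\psi$. By~\eqref{forms}, the form $\chi^{r\psi}\omega_{\sigma_{j-1}}^{\otimes r}$ has a pole of order $r$ along $X'_{\sigma_j}$, with residue $(\pm1)^r\chi^{r\psi}\omega_{\sigma_j}^{\otimes r}$. Now $r$ is even, and residues commute with \'etale pullback.
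\end{proof}

We denote by $\Res_V$ this common residue on sections of $\omega^{[r]}_{(U,B_U)}$. Flags are defined by $(U,B_U)$ alone, so {\em $\Res_V$ does not depend on the map $U\to X'$}. The formula shows that {\em $\Res_V$ commutes with \'etale base change}.

\begin{lem}\label{eff}
Let $(X',B')$ be any toric wlc pair, with log discrepancy function $\psi\in\sigma$. If $B'$ is effective, so is $B_\sigma(\psi)$.
\end{lem}

\begin{proof}
This is clear if $\sigma$ is a facet. Otherwise let $\sigma$ have codimension one in $\rho\in\Delta$, and assume by induction that $B_\rho(\psi)\ge0$. A codimension one face $\gamma$ of $\sigma$ lies in exactly one other codimension one face $\sigma'$ of $\rho$. On $\Lambda_\sigma$ we have $h_{\sigma'\rho}=q\,h_{\gamma\sigma}$ for an integer $q\ge1$. Hence $h_{\gamma\sigma}(\psi)=h_{\sigma'\rho}(\psi)/q\le1$.
\end{proof}

\subsection{Descent}

\begin{thm}\label{res}
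Let $(X,B)$ be n-wlc, and let $r\in2\Z$ be such that $rB$ is integral and $\omega^{[r]}_{(X,B)}$ is invertible. Let $Z^n$ be the normalization of an lc center $Z$. There exist a log pair $(Z^n,B_{Z^n})$ and a unique isomorphism
$$
\Res^{[r]}_{X\to Z^n}\colon\omega^{[r]}_{(X,B)}|_{Z^n}\isoto\omega^{[r]}_{(Z^n,B_{Z^n})}
$$
which is given in every chart with normal components by the residue along any flag. The divisor $B_{Z^n}$ is independent of $r$, it is effective if $B$ is, and $rB_{Z^n}$ is integral.
\end{thm}

\begin{proof}
For $r=0$ the map is the restriction of functions, so let $r\ne0$. Cover $X$ by finitely many charts $X\leftarrow U_i\to X'_i$ with normal components. On the image of $U_i$, the divisor $rB'_i$ is integral and $\omega^{[r]}_{(X'_i,B'_i)}$ is invertible. This image meets the closed orbit, so by invariance both statements hold on $X'_i$. Thus Lemma~\ref{flag} applies to the $U_i$ and to the $U_i\times_XU_j$.

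The varieties $Z_i=Z^n\times_XU_i$ form an \'etale cover of $Z^n$. Each $Z_i$ is the disjoint union of the components $V$ of the preimage of $Z$ in $U_i$, and these are lc centers. Let $\omega$ be a section of $\omega^{[r]}_{(X,B)}$ near the generic point of $Z$. The forms $\Res_V\omega$ make up an $r$-form $\eta_i$ on $Z_i$.

On $Z_i\times_{Z^n}Z_j$, the pullbacks of $\eta_i$ and $\eta_j$ both equal the residue of $\omega$ computed in $U_i\times_XU_j$, by the two properties of $\Res_V$ noted above. By descent of vector spaces along the \'etale $k(Z)$-algebra $\prod_Vk(V)$, the $\eta_i$ come from a unique $r$-form $\Res\omega$ on $Z^n$. The map $\omega\mapsto\Res\omega$ is $\cO_X$-linear.

Let $\omega$ be a local generator at a point of $Z$. In a chart it is a unit times $\theta$, so $\Res\omega$ is a unit times $\chi^{r\psi}\omega_\sigma^{\otimes r}$, and is non-zero. The divisors $-\frac1r(\Res\omega)$ do not depend on the generator, and patch to a $\Q$-divisor $B_{Z^n}$. By construction $rB_{Z^n}$ is integral and $\Res\omega$ generates $\omega^{[r]}_{(Z^n,B_{Z^n})}$. This gives the log pair and the isomorphism.

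By~\eqref{forms}, $B_{Z^n}$ and $B_\sigma(\psi)$ have the same pullback to $V$. So $B_{Z^n}$ is independent of $r$. If $B$ is effective, so is each $B'_i$, and then so is $B_{Z^n}$ by Lemma~\ref{eff}.
\end{proof}

The residue of~\cite{Am2} also sends $\theta$ to $\chi^{r\psi}\omega_\sigma^{\otimes r}$ in each chart, so the two constructions give the same map and the same boundary.

\begin{cor}
If $(X,B)$ is a normal crossings pair, then $Z^n$ is smooth and $B_{Z^n}$ has normal crossings support.
\end{cor}

\begin{proof}
Each $X'_\sigma$ is an affine space, and $B_\sigma(\psi)$ is supported on its coordinate hyperplanes.
\end{proof}

\subsection{Charts with non-normal components}

The last result gives the residue asked for in~\cite[Question 5.12]{Am2}, in characteristic zero. The resulting adjunction formula has no moduli term.

\begin{prop}
Let $\Char k=0$, and let $(X,B)$ be a wlc pair covered by charts, with no condition on their components. Let $r>0$ be even, with $rB$ integral and $\omega^{[r]}_{(X,B)}$ invertible. For every lc center $Z$ there exist a log pair $(Z^n,B_{Z^n})$ and a canonical isomorphism
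$$
\omega^{[r]}_{(X,B)}|_{Z^n}\isoto\omega^{[r]}_{(Z^n,B_{Z^n})}.
$$
The divisor $rB_{Z^n}$ is integral, and it is effective if $B$ is.
\end{prop}

\begin{proof}
Let $U$ be \'etale over a model $X'$, with generator $\theta=(c_F\chi^m\omega_F^{\otimes r})_F$, and let $V$ be an lc center over $X'_\sigma$. By~\eqref{degree} and Lemma~\ref{wall}, $(\chi^m)_F$ lies in $A'=A$. Since $m\in\sigma$, we obtain $m\in S_\sigma$.

Let $W$ be an lc center of the normalization of $U$ which maps onto $V$. It lies over $\bar X'_F$ for some $F\supseteq\sigma$, and every such $F$ occurs. Apply Lemma~\ref{flag} to $\bar X'_F$. It shows that $\Res_W(f\theta)$ is the pullback of the following form on $V$:
$$
R_W(f\theta)=c_F\,e_F^{-r}\cdot f|_V\,\chi^m\omega_\sigma^{\otimes r},\qquad e_F=[\Lambda_F\cap(\sigma-\sigma):\Lambda_\sigma].
$$
The fan is $1$-connected and $r$ is even, so the equations $c_F=\delta_{\tau F}^rc_\tau$ show that all ratios $c_F/c_{F'}$ are positive rational numbers. The finitely many maps $R_W$ are thus positive rational multiples of one another. Define $\Res_V$ to be the smallest of them. It depends only on $(U,B_U)$ and $V$, and by the formula it commutes with \'etale base change. The proof of Theorem~\ref{res} now applies, with $V$ and $X'_\sigma$ replaced by their normalizations.
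\end{proof}


\end{document}
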